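\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, tikz}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\newtheorem*{claim}{Claim}
\newtheorem*{prop1}{Proposition~1}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rema*}{Remark}
\newtheorem*{nota}{Notation}

\newcommand\crs{\mathrm{cr}}
\newcommand\lk{\mathrm{lk}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\inn{\mathrm{in}}
\newcommand\out{\mathrm{out}}
\let\ge=\geqslant
\let\le=\leqslant

\begin{document}

\title{On the number of extra crossings needed to split a trivial link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{link diagram, Reidemeister move, hard diagram, split link, trivial link, covering link, triple linking number}

\subjclass[2020]{57K10, 57M12, 05C10}

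\begin{abstract}
We construct $n$-crossing diagrams of trivial links that cannot be untangled, or even split, by Reidemeister moves without passing through a diagram with at least $(1+C)n$ crossings, where $C$ is a positive constant. This raises the lower bound for the number of extra crossings in the splitting problem from $\Omega(\sqrt n)$, due to Lunel, de Mesmay and Spreer, to $\Omega(n)$. The proof names each crossing after the strands that meet there in a double cover, and controls the order in which these names occur.
\end{abstract}

\maketitle

Simplifying a link diagram by Reidemeister moves may require that crossings be added first. This has been known since Goeritz~\cite{Goe}, and the problem is to decide how many extra crossings may be needed. There are two standard versions. In the \emph{untangling} problem, one starts with a diagram of a trivial knot or link and must reach a diagram with no crossing. In the \emph{splitting} problem, one starts with a diagram of a split link and must reach a \emph{split diagram}, that is, one whose projection is not connected.

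For an $n$-crossing diagram of the unknot or of a split link, Dynnikov~\cite{Dyn} proved that $O(n^2)$ extra crossings suffice. Lower bounds have been harder to obtain. Kauffman and Lambropoulou~\cite{KaL} call \emph{recalcitrance} the ratio between the largest number of crossings in an optimal untangling and the initial number. Burton {\it et al.}~\cite{Bur} point out that a claim of unbounded recalcitrance made in~\cite{KaL} is not proved, and show by computer that certain diagrams of the unknot require three extra crossings. For the splitting problem, Lunel, de Mesmay and Spreer~\cite{LMS} use two linked torus knots to prove that $\Omega(\sqrt n)$ extra crossings may be needed, and they draw attention to the gap between this bound and Dynnikov's. These results leave open the possibility that the extra crossings always make up a vanishing proportion of the diagram. We show that this is false, already for trivial links.

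\begin{prop1}
There are positive constants $C_1, C_2$ with the following property. For each large enough~$n$, some trivial link has a diagram~$D$ with $n$ crossings such that

$\bullet$ every sequence of Reidemeister moves from~$D$ to a split diagram contains a diagram with at least $(1 + C_1)\,n$ crossings,

$\bullet$ so does every sequence of Reidemeister moves from~$D$ to a diagram with at most $n - C_2$ crossings, and in particular every untangling of~$D$.
\end{prop1}

(One can take $C_1 = 1/2400$. Moves are performed on the sphere, so the result holds in the plane as well.)

The naming of crossings comes from the work of Autord and Dehornoy~\cite{AuD} on the distance between two expressions of a permutation. They give each crossing a \emph{name}, the pair of strands involved, and obtain lower bounds from the fact that the order of the names can only change in a very constrained way. In a trivial link, nothing forces a given name to occur at all. We therefore use three sublinks, and name the crossings of each one in a double cover of the sphere branched at two points that lie on the other two. Linking numbers in the cover then account for all but a bounded number of the initial crossings, and an invariant of triples of names fixes their order. That order, in turn, produces a linear number of barriers around each branch point. So no strand can move across a branch point at a low cost, and the names remain valid.

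Several ingredients are borrowed. Trapping a circle between pieces that are expensive to sweep across is the idea behind the examples of~\cite{LMS}. There, the cost comes from the width of a torus knot, whereas here it comes from the depth of a family of nested cycles, a parameter used for plane curves in~\cite{ChE}. Passing to covering links is a classical device, see for instance~\cite{CoO}. Our invariant of triples is a combination of Milnor's triple linking numbers~\cite{Mil} in which the indeterminacies cancel, in the spirit of~\cite{Lev}. We prove what we need about it.

\begin{rema*}
The number of components of our links grows linearly with~$n$, and the proof depends on this. Proposition~1 says nothing about diagrams of the unknot, and it does not determine the exact order of growth between $n$ and~$n^2$.
\end{rema*}

\section{Names of crossings}

All diagrams are drawn on the sphere~$S^2$, and their components are oriented and labeled. We write $\crs(D)$ for the number of crossings of~$D$. A component is identified with its projection. So two components \emph{meet} if they have a common crossing, and are \emph{disjoint} otherwise. An \emph{arc} of a component is a subinterval of the circle that parametrizes it. We recall that the linking number $\lk(A,B)$ is the sum of the signs of the crossings where $A$ passes under~$B$, and also of those where $A$ passes over~$B$.

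In this section, we introduce the invariant that controls the order of the names, construct the diagrams, and establish their first properties.

\subsection{An invariant for the order of names}

Consider a link with five components $A, B, u, v, w$ that satisfy
\begin{equation}
\label{E:Five}
\lk(A,x) = 1 \quad\mbox{and}\quad \lk(B,x) = -1 \qquad\mbox{for $x = u, v, w$.}
\end{equation}

\begin{defi}
A diagram of this link is called \emph{adapted} if $u, v, w$ are pairwise disjoint, and each of $A$, $B$ passes exactly once under~$u$ and exactly once under~$v$. In this case, we follow~$A$ from its passage under~$u$ to its passage under~$v$, and denote by~$\alpha$ the sum of the signs of the passages under~$w$ found on the way. We define~$\beta$ from~$B$ in the same manner.
\end{defi}

Note that $u, v, w$ may have self-crossings.

\begin{lemm}
\label{L:Triple}
The integer $\alpha - \beta$ is the same for all adapted diagrams of the link.
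\end{lemm}

\begin{proof}
Let $G$ be the largest quotient of $\pi_1(S^3 \setminus (u \cup v \cup w))$ that is nilpotent of class at most~$2$, and let $e_u, e_v, e_w$ be the classes of the meridians in its abelianization~$M$. In an adapted diagram, each Wirtinger relation of $u \cup v \cup w$ involves one component only. As a nilpotent quotient of a knot group is cyclic, all Wirtinger generators of a given component have the same image in~$G$. Call these images $x_u, x_v, x_w$. Then $G$ is the free nilpotent group of class~$2$ on $x_u, x_v, x_w$, and the commutator identifies $[G,G]$ with~$\Lambda^2 M$. Define a homomorphism $f : [G,G] \to \ZZ$ by
$$f(e_u \wedge e_v) = f(e_v \wedge e_w) = f(e_w \wedge e_u) = 1.$$
It does not depend on the diagram, and we have $f(e \wedge (e_u + e_v + e_w)) = 0$ for each~$e$ in~$M$.

Let $a, b$ be elements of~$G$ that represent the free homotopy classes of $A$ and~$B$. By~\eqref{E:Five}, their images in~$M$ are $e_u + e_v + e_w$ and its opposite. So $ab$ lies in~$[G,G]$, and $f(ab)$ does not change when $a$ or $b$ is replaced with a conjugate. Hence $f(ab)$ is an invariant of the link.

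Reading the undercrossings of $A$ and~$B$ in an adapted diagram, and writing $\sim$ for conjugacy, we find
\begin{align*}
a &\sim x_u \, x_w^{\alpha} \, x_v \, x_w^{1-\alpha} = [x_w, x_v]^{\alpha} \, x_u x_v x_w,\\
b^{-1} &\sim \bigl(x_u^{-1} x_w^{\beta} \, x_v^{-1} x_w^{-1-\beta}\bigr)^{-1}
\sim x_u \, x_w^{1+\beta} \, x_v \, x_w^{-\beta} = [x_w, x_v]^{1+\beta} \, x_u x_v x_w.
\end{align*}
This gives $f(ab) = 1 + \beta - \alpha$.
\end{proof}

\subsection{A family of diagrams}

Fix a positive multiple~$N$ of~$24$. In a disc~$\Delta$ of radius~$N+1$, draw six equally spaced \emph{rays}, numbered cyclically modulo~$6$. For $a = 0, 1, 2$, let $d_a$ be the oriented diameter that enters along ray~$a$ and leaves along ray~$a+3$. Indices of diameters are read modulo~$3$, so that ray~$a$ always lies in~$d_a$.

For $1 \le m \le N$, take the arc of radius~$m$ and angle~$\pi/3$ that goes from ray~$m$ to ray~$m+1$, see Figure~\ref{F:Wheel}. The \emph{ring}~$y_m$ is the boundary of a thin disc neighbourhood of this arc. We say that $y_m$ \emph{lies on} the rays $m$ and~$m+1$, and on the diameters $d_m$ and~$d_{m+1}$. The ring~$y_1$ is called the \emph{hub}. The rings that lie on ray~$a$ are those whose index is congruent to $a-1$ or~$a$ modulo~$6$. So, whenever the indices are in range,
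\begin{equation}
\label{E:Neighbours}
\begin{array}{l}
\mbox{the neighbours of~$y_m$ on ray~$m$ are $y_{m-1}$ and $y_{m+5}$,}\\
\mbox{the neighbours of~$y_m$ on ray~$m+1$ are $y_{m-5}$ and $y_{m+1}$.}
\end{array}
\end{equation}
These four neighbours all lie on~$d_{m+2}$, and $y_m$ does not.

\begin{figure}[htb]
\begin{tikzpicture}[scale=0.17]
\foreach \a in {0,...,5}{
  \draw (0,0) -- ({60*\a}:15);
  \node at ({60*\a}:16.7) {$\a$};}
\foreach \m in {1,...,14}{
  \draw[line width=2pt, gray] ({60*\m}:\m) arc ({60*\m}:{60*\m+60}:\m);}
\node at (30:7.8) {$y_6$};
\node at (90:8.5) {$y_7$};
\node at (150:10) {$y_8$};
\node at (330:13.4) {$y_{11}$};
\node at (30:14.4) {$y_{12}$};
\end{tikzpicture}
\caption{\sf The six rays and the first rings. Each grey arc stands for a thin ring, and each diameter stands for two parallel bands.}
\label{F:Wheel}
\end{figure}

Along each~$d_a$, we lay two very thin parallel bands $B_a$ and~$B'_a$, in general position near the centre. When $d_a$ traverses the disc bounded by a ring, the band~$B_a$ passes under the ring on entering and over it on leaving. The band~$B'_a$ does the opposite.

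Now take three disjoint copies $\Delta_0, \Delta_1, \Delta_2$ of this picture in~$S^2$, with indices modulo~$3$. For each~$i$, draw twelve concentric circles just outside~$\Delta_{i+1}$. Prolong the twelve ends of the bands of~$\Delta_i$, staying outside the three discs, and attach them to these circles, one end to each circle. We require that bands pass over circles, and that one band pass entirely over the other wherever two bands, or two parts of a band, cross. Apart from this, the picture outside the discs is arbitrary, and is chosen independently of~$N$.

Each band, together with its two circles, gives a closed curve called a \emph{thread}. It consists of the two long sides of the band and of the two circles, from which the attaching intervals are removed. We write $F_a$ and~$F'_a$ for the threads given by $B_a$ and~$B'_a$. A thread and a ring coming from the same disc~$\Delta_i$ are called \emph{incident} if the ring lies on the corresponding diameter.

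\begin{defi}
The \emph{wheel}~$W_i$ consists of the $N$ rings and the six threads that come from~$\Delta_i$. The diagram~$D_N$ is the union of $W_0$, $W_1$ and~$W_2$.
\end{defi}

We orient all rings in the same sense of rotation, chosen so that a strand that enters under a ring and leaves over it makes two positive crossings. The threads are oriented arbitrarily. Each thread runs along its diameter once forwards and once backwards.

\begin{lemm}
\label{L:Trivial}
The diagram~$D_N$ represents a trivial link, and we have $\crs(D_N) = 48N + \kappa$, where $\kappa$ does not depend on~$N$.
\end{lemm}

\begin{proof}
Each of the $3N$ rings is incident with four threads and crosses each of them four times. The remaining crossings lie near the three centres or outside the discs, and their number does not depend on~$N$.

The thirty-six circles are simple, pairwise disjoint, and pass under everything they meet. So they bound disjoint discs that lie below the rest of the link. A thread bounds the union of its band and two of these discs, which is again a disc. The discs so obtained are pairwise disjoint in space, and they are disjoint from the rings, because a ring always passes over or under the whole width of a band. Hence the threads form a trivial link that is split from the rings. The rings have no crossing among themselves, so they form a trivial link too.
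\end{proof}

\subsection{Covering diagrams}

Let $D$ be any diagram obtained from~$D_N$ by Reidemeister moves. Its components keep their labels, so we can speak of the wheels, rings, hubs and threads of~$D$.

\begin{defi}
A \emph{marking} of~$D$ is a triple $(p_0, p_1, p_2)$, where $p_i$ is a point of the hub of~$W_i$ that is not a crossing of~$D$. The \emph{covering diagram}~$\widetilde W_i$ is the preimage of the subdiagram~$W_i$ under the double cover $S^2 \to S^2$ branched at $p_{i+1}$ and~$p_{i+2}$.
\end{defi}

We first describe $\widetilde W_i$ for $D = D_N$, where the choice of the marking does not matter. The disc~$\Delta_i$ has two disjoint lifts $\Delta^+$ and~$\Delta^-$, and accordingly each ring~$y$ has two lifts $y^+$ and~$y^-$. Each circle attached to a band of~$W_i$ separates $p_{i+1}$ from~$p_{i+2}$, so a path that goes around it changes sheets. It follows that a thread~$F$ has two closed lifts. One of them, denoted~$\widetilde F$, runs forwards through~$\Delta^+$ and backwards through~$\Delta^-$. Thus, for $y$ lying on~$d_a$, we have
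\begin{equation}
\label{E:Linking}
\lk(\widetilde F_a, y^{\pm}) = \pm1, \qquad \lk(\widetilde F'_a, y^{\pm}) = \mp1.
\end{equation}
Moreover, if $z_1, ..., z_r$ are the rings that lie on~$d_a$, listed in the direction of~$d_a$, then both $\widetilde F_a$ and~$\widetilde F'_a$ pass under their lifts in the cyclic order
\begin{equation}
\label{E:Order}
z_1^+, \ z_2^+, \ ..., \ z_r^+, \ z_r^-, \ ..., \ z_2^-, \ z_1^-.
\end{equation}

\begin{defi}
A marked diagram is \emph{locked} if, for each~$i$, its covering diagram~$\widetilde W_i$ represents the same oriented link as in the case of~$D_N$, through an isotopy that sends the lifts of each component to the lifts of that component.
\end{defi}

For a locked diagram, we fix such isotopies and use them to transport the notation $y^\pm$ and~$\widetilde F$. Then \eqref{E:Linking} still holds. The curve~$\widetilde F$ covers~$F$ once, so each crossing of~$F$ with a ring~$y$ of the same wheel comes from exactly one crossing of~$\widetilde F$ with $y^+$ or~$y^-$. We call $\{\widetilde F, y^+\}$, respectively $\{\widetilde F, y^-\}$, the \emph{name} of the crossing.

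\begin{lemm}
\label{L:Move}
Assume that $D$ is locked and that no hub meets a wheel other than its own. Then every diagram obtained from~$D$ by one Reidemeister move is locked for a suitable marking.
\end{lemm}

\begin{proof}
The move takes place in a disc that contains no entire component. We slide each~$p_i$ along its hub to a point that is outside this disc and is not a crossing. The diagram~$\widetilde W_i$ does not depend on~$p_i$. By hypothesis, $p_i$ never meets the other two wheels as it slides, so their covering diagrams only change by a homeomorphism of the sphere preserving the orientation. Hence $D$ is still locked.

We now perform the move. Its effect on each~$W_i$ is a Reidemeister move or an isotopy, inside a disc that contains no branch point. This disc has two disjoint lifts, so $\widetilde W_i$ changes by two Reidemeister moves or by an isotopy.
\end{proof}

\begin{lemm}
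\label{L:Locked}
Assume that $D$ is locked.

$(i)$ A ring and a thread that are incident cross at least four times. In particular, we have $\crs(D) \ge 48N$.

$(ii)$ Each wheel is connected, and any two wheels meet. In particular, $D$ is not a split diagram.
\end{lemm}

\begin{proof}
$(i)$ By~\eqref{E:Linking}, each of the names $\{\widetilde F, y^+\}$ and $\{\widetilde F, y^-\}$ occurs at least once with $F$ passing under~$y$, and at least once with $F$ passing over~$y$.

$(ii)$ The incidence graph of a wheel is connected. So the wheel is connected by~$(i)$.

Next, $W_i$ separates $p_{i+1}$ from~$p_{i+2}$. Otherwise, these points are joined by a simple path that avoids~$W_i$. The cover is trivial over the complement of that path, so $\widetilde W_i$ consists of two disjoint copies of~$W_i$, and the two lifts of a ring~$y$ lie in different copies. This is impossible since, for $F$ incident with~$y$, the curve~$\widetilde F$ meets both lifts.

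Finally, assume for instance that $W_0$ and~$W_1$ are disjoint. Then $W_1$ lies in one face~$U$ of~$W_0$. As $U$ contains~$p_1$, it does not contain~$p_2$. So the set $S^2 \setminus U$, which is connected because $W_0$ is, contains $p_0$ and~$p_2$ and avoids~$W_1$. This contradicts the fact that $W_1$ separates these two points.
\end{proof}

\section{The lower bound}

By Lemmas~\ref{L:Move} and~\ref{L:Locked}, we cannot split~$D_N$ without first reaching a locked diagram in which some hub meets another wheel. We shall now see that such a diagram has many crossings. Until Section~\ref{S:End}, we fix a locked diagram~$D$.

\subsection{Locating the crossings}

For each incident pair of a ring and a thread, we choose four of their common crossings, which is possible by Lemma~\ref{L:Locked}$(i)$.

\begin{defi}
The $48N$ chosen crossings are called \emph{regular}, and all other crossings of~$D$ are called \emph{irregular}. A ring is \emph{good} if it contains no irregular crossing.
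\end{defi}

Thus a good ring is a simple closed curve, and the only components it meets are the four incident threads. Also, every crossing between two threads, or of a thread with itself, is irregular.

If $y$ is good and $F$ is an incident thread, the proof of Lemma~\ref{L:Locked}$(i)$ shows that $F$ has exactly one undercrossing named $\{\widetilde F, y^+\}$ and exactly one named $\{\widetilde F, y^-\}$.

\begin{nota}
We denote these two points of~$F$ by $F(y^+)$ and~$F(y^-)$, and call them the \emph{special points} associated with~$y$. The special points associated with all good incident rings cut~$F$ into closed arcs, called \emph{segments}.
\end{nota}

Although $D$ may be very far from~$D_N$, the special points have not been permuted.

\begin{lemm}
\label{L:Order}
In each wheel, the following hold.

$(i)$ On each thread, the special points occur in the cyclic order induced by~\eqref{E:Order}.

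$(ii)$ Let $y$ and $z$ be good rings, different from the hub, that lie on rays $1$ and~$4$ respectively. Then, for $F = F_1$ or for $F = F'_1$, the hub meets the arc of~$F$ that goes from $F(y^+)$ to~$F(z^+)$.
\end{lemm}

\begin{proof}
Put $A = \widetilde F_a$ and $B = \widetilde F'_a$, and let $u, v, w$ be three distinct terms of~\eqref{E:Order}. We reverse the orientation of those that have the exponent~$-$. Then \eqref{E:Five} holds by~\eqref{E:Linking}. In the covering diagram of~$D_N$, these five components form an adapted diagram, and $\alpha - \beta$ is~$2$ if the cyclic order is $u, w, v$, and $0$ otherwise.

Assume that $u$ and $v$ are lifts of good rings. Then each of them is disjoint from every other lift of a ring, so the five components also form an adapted diagram in the covering diagram of~$D$. By Lemma~\ref{L:Triple}, it gives the same value of~$\alpha - \beta$.

If $w$ is a lift of a good ring too, we have $\alpha \in \{0, 1\}$ and $\beta \in \{0, -1\}$. So the value~$2$ forces $(\alpha, \beta) = (1,-1)$, and the value~$0$ forces $(\alpha, \beta) = (0,0)$. Hence any three special points have the same cyclic order as in~$D_N$, on both threads. This proves~$(i)$.

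For~$(ii)$, take $a = 1$ and $(u,v,w) = (y^+, z^+, y_1^+)$. The diameter~$d_1$ visits $y$, $y_1$, $z$ in this order, so we have $\alpha - \beta = 2$. Therefore at least one of $\alpha$, $\beta$ is nonzero.
\end{proof}

The special points are undercrossings of the threads. We use the third diameter to locate the overcrossings.

\begin{lemm}
\label{L:Local}
Assume that $y_m$ and its four neighbours listed in~\eqref{E:Neighbours} exist and are good. Then $y_m$ meets an incident thread~$F$ only in the segments that have $F(y_m^+)$ or $F(y_m^-)$ as an endpoint.
\end{lemm}

\begin{proof}
Let $z$ and $z'$ be the neighbours that precede and follow~$y_m$ on the diameter of~$F$. Both meet the thread~$F_{m+2}$, which is not incident with~$y_m$. So $z \cup F_{m+2} \cup z'$ is connected and avoids the simple closed curve~$y_m$. Hence $z$ and $z'$ lie on the same side of~$y_m$.

By Lemma~\ref{L:Order}$(i)$, the two segments that contain~$F(y_m^+)$ form an arc from $F(z^+)$ to~$F(z'^+)$. This arc crosses~$y_m$ an even number of times, and does cross it at~$F(y_m^+)$. So it crosses~$y_m$ at least twice. The same holds for the arc from $F(z'^-)$ to~$F(z^-)$, which has no segment in common with the first one. This accounts for all four crossings of $F$ with~$y_m$.
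\end{proof}

\subsection{The cost of reaching a hub}

Here is the main step.

\begin{prop}
\label{P:Hub}
If $D$ is locked and some hub meets a wheel other than its own, then we have
\begin{equation}
\label{E:Hub}
\crs(D) \ge 48N + N/48 - 8.
\end{equation}
\end{prop}

\begin{proof}
By symmetry, we may assume that the hub of~$W_0$ meets $V = W_1 \cup W_2$. All rings and threads below are those of~$W_0$. Let $k$ be the number of irregular crossings in~$D$. We assume that \eqref{E:Hub} fails, which means $2k + 16 < N/24$, and look for a contradiction.

Let $y_j$ and $y_l$ be good rings with $l - j \in \{1, 5\}$. By~\eqref{E:Neighbours}, they are neighbours on some ray~$a$. By Lemma~\ref{L:Order}$(i)$, the points $F_a(y_j^+)$ and $F_a(y_l^+)$ are the endpoints of a segment of~$F_a$. We call it the \emph{span} from $y_j$ to~$y_l$.

For $s = 6, 30, 54, ..., N-18$, the \emph{block} of index~$s$ consists of the rings $y_{s-4}, ..., y_{s+18}$ and of the spans that join two of them. There are $N/24$ blocks. No ring or span belongs to two blocks, and the hub belongs to none. An irregular crossing involves two strands, so it lies on at most two blocks. Each of the $16$ regular crossings of the hub lies on at most one block. Hence we can choose a block that contains no irregular crossing and no crossing with the hub. All its rings are good. We call its index~$s$, and write $r_j$ for~$y_{s+j}$. Lemma~\ref{L:Local} applies to each of $r_1, ..., r_{13}$.

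Writing $[j,l]$ for the span from $r_j$ to~$r_l$, we consider the following rings and spans:
\begin{center}
\begin{tabular}{lll}
inner part: & $r_1, r_2, r_3$, & $[1,2]$, $[2,3]$, $[1,6]$, $[2,7]$, $[3,8]$;\\
middle part: & $r_5, ..., r_{10}$, & $[5,6]$, $[6,7]$, $[7,8]$, $[8,9]$, $[9,10]$, $[5,10]$;\\
outer part: & $r_{11}, r_{12}, r_{13}$, & $[11,12]$, $[12,13]$, $[6,11]$, $[7,12]$, $[8,13]$.
\end{tabular}
\end{center}
The twelve rings are disjoint simple closed curves. The sixteen spans cross neither themselves nor one another, since such a crossing would be irregular. By Lemma~\ref{L:Local}, the span~$[j,l]$ meets none of the twelve rings except $r_j$ and~$r_l$. We shorten it to a subarc that joins $r_j$ to~$r_l$ and meets them only at its endpoints. The twelve rings and the shortened spans form a graph~$H$ embedded in~$S^2$. Let $X$ be its middle part. Then $H \setminus X$ has two connected components $H_\inn$ and~$H_\out$, which contain $r_1$ and $r_{13}$ respectively.

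\begin{claim}
Every path in~$D$ from $r_1$ to~$r_{13}$ meets~$X$.
\end{claim}

Indeed, a path that avoids~$X$ would contain a simple path from $H_\inn$ to~$H_\out$ whose interior avoids~$H$. Add it to~$H$, and consider the five disjoint connected sets
$$H_\inn, \quad H_\out, \quad r_6, \quad r_7, \quad
r_8 \cup [8,9] \cup r_9 \cup [9,10] \cup r_{10} \cup [5,10] \cup r_5.$$
The last three are pairwise joined by the spans $[5,6]$, $[6,7]$ and~$[7,8]$. Each of them is adjacent to $H_\inn$ and to~$H_\out$, and the added path joins $H_\inn$ to~$H_\out$. So a graph embedded in the sphere would have a $K_5$ minor, which is impossible. This proves the claim.

We now construct a path that contradicts the claim. As $s$ is a multiple of~$6$, the rings $r_1$ and $r_{13}$ lie on ray~$1$, and $r_3$ lies on ray~$4$.

By Lemma~\ref{L:Order}$(ii)$, for one thread~$F$ among $F_1$ and~$F'_1$, the arc~$\gamma_\inn$ of~$F$ from $F(r_1^+)$ to~$F(r_3^+)$ meets the hub. By Lemma~\ref{L:Order}$(i)$, all special points of~$\gamma_\inn$ are associated with rings~$y_m$ satisfying $m \le s+3$.

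Let $\gamma_\out$ be the arc of~$F_1$ from $F_1(r_{13}^-)$ to~$F_1(r_{13}^+)$. By Lemma~\ref{L:Order}$(i)$ again, all its special points are associated with rings~$y_m$ satisfying $m \ge s+13$. Close $\gamma_\out$ into a loop by an arc of~$r_{13}$. In the cover branched at $p_1$ and~$p_2$, this loop has a lift that starts on~$r_{13}^-$ and ends on~$r_{13}^+$, and is therefore not closed. So the loop meets every path from $p_1$ to~$p_2$. By Lemma~\ref{L:Locked}$(ii)$, the set~$V$ is connected, so it contains such a path. As $r_{13}$ is good, it avoids~$V$. Hence $\gamma_\out$ meets~$V$.

It follows that the set
$$Y = \gamma_\inn \cup y_1 \cup V \cup \gamma_\out$$
is connected and meets both $r_1$ and~$r_{13}$. It remains to see that $Y$ avoids~$X$. For $y_1$ and~$V$, this follows from the choice of the block, as every crossing between two wheels is irregular. The arcs $\gamma_\inn$ and~$\gamma_\out$ are unions of segments, and no endpoint of these segments is associated with one of $r_5, ..., r_{10}$. So they avoid these six rings, by Lemma~\ref{L:Local} for the incident ones and by goodness for the others. For the same reason, no span of~$X$ is one of these segments or shares an endpoint with one. Finally, the two arcs do not cross a span of~$X$, since that crossing would be irregular. So $Y$ avoids~$X$, which contradicts the claim.
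\end{proof}

\subsection{Splitting and untangling}
\label{S:End}

It only remains to put the pieces together.

\begin{prop}
\label{P:Barrier}
Consider a sequence of Reidemeister moves that starts from a locked diagram, and in which every diagram has fewer than $48N + N/48 - 8$ crossings. Then every diagram of the sequence is connected and has at least $48N$ crossings.
\end{prop}

\begin{proof}
Assume that some diagram of the sequence is locked. By Proposition~\ref{P:Hub}, none of its hubs meets another wheel. By Lemma~\ref{L:Move}, the next diagram is locked for a suitable marking. So, by induction, all diagrams of the sequence are locked, and Lemma~\ref{L:Locked} applies to each of them.
\end{proof}

\begin{proof}[Proof of Proposition~1]
Put $C_2 = \kappa + 1152$. For $n$ large, let $N$ be the largest multiple of~$24$ that satisfies $48N + \kappa \le n$. Then we have $48N > n - C_2$. Mark~$D_N$, and add $n - 48N - \kappa$ small curls to one of its threads. By Lemma~\ref{L:Trivial}, we obtain a diagram~$D$ of a trivial link with exactly $n$ crossings, and it is locked by Lemma~\ref{L:Move}.

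Consider a sequence of Reidemeister moves from~$D$ to a diagram that is split or has at most $n - C_2$ crossings. By Proposition~\ref{P:Barrier}, it contains a diagram whose number of crossings is at least
$$48N + \frac{N}{48} - 8 \ > \ \Bigl(1 + \frac1{2304}\Bigr)(n - C_2) - 8.$$
For $n$ large enough, this exceeds $(1 + 1/2400)\,n$.
\end{proof}

Together with~\cite{Dyn}, Proposition~1 places the worst-case number of extra crossings in the splitting problem between $\Omega(n)$ and~$O(n^2)$. Our barrier is the cost of sending one strand to a deep point of the diagram, and that cost is at most linear. So a different obstruction would be needed to answer the following question in the negative.

\begin{ques}
Is there a constant~$C$ such that every $n$-crossing diagram of a split link can be made split through diagrams with at most $Cn$ crossings?
\end{ques}

In another direction, the rings have distinct names because they are distinct components. If they are joined into one strand, Lemma~\ref{L:Triple} no longer applies, and we have no substitute for it.

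\begin{ques}
Does a linear lower bound hold for trivial links with a bounded number of components, and in particular for the unknot?
\end{ques}

\end{document}
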